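\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,theorem}

\theorembodyfont{\slshape}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newenvironment{proof}{\noindent{\scshape Proof.}}{\hspace{2mm}$\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\card}{card}

\title{A parity argument for the spatial majority rule model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the spatial majority rule model, each $n\times\cdots\times n$ block of the lattice adopts its majority opinion at rate one, and ties go to opinion~1. Lanchier and Neufer proved that opinion~1 wins in two dimensions when $n=2$, using numerical estimates for an interface, large deviations and a block construction. We give a short proof that needs none of these tools and yields almost sure fixation. A parity count shows that a front made of four rows moves forward. This fact is then applied twice, once horizontally and once vertically. We also derive their corner formula for $n=3$ by double counting, with one hypothesis fewer.
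\end{abstract}

\section{Introduction}

Spatial models of opinion dynamics describe individuals who sit at the vertices of a lattice and revise their opinions through local interactions; see \cite{CFL} for a survey. The first question about such a model is whether the population comes to agree. In the voter model \cite{CS,HL}, where an individual copies one neighbor at a time, duality with coalescing random walks answers this question in all dimensions. Much less is known when decisions are taken by groups. This article revisits the basic model of this kind and simplifies its analysis in the plane.

\medskip\noindent{\bf The majority rule model} --
In Galam's model of public debates \cite{G}, individuals meet in small groups and leave with the opinion held by the majority of their group, one opinion being favored in the event of a tie. Lattice versions with groups of odd size were studied in the physics literature \cite{KR,CR}. We consider the version of Lanchier and Neufer \cite{LN}, in which the groups, called hyperedges or \emph{blocks}, are the sets
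$$ h_x \ = \ x+\{0,1,\ldots,n-1\}^d, \qquad x\in\Z^d. $$
A configuration $\eta:\Z^d\to\{0,1\}$ is identified with the set of vertices holding opinion~1. The blocks carry independent Poisson clocks of rate one, and a ring of block $h$ causes the update
\begin{equation}\label{eq:rule}
 \eta \ \longrightarrow \
 \begin{cases}
 \eta\cup h & \text{if } \card(\eta\cap h)\geq n^d/2,\\
 \eta\setminus h & \text{otherwise.}
 \end{cases}
\end{equation}
Harris' construction \cite{H} turns these rules into a right-continuous strong Markov process $(\eta_t)$. The map \eqref{eq:rule} is monotone, that is, it preserves inclusion between configurations.

\medskip\noindent{\bf Earlier work} --
Opinion~1 is said to \emph{win} if $P(\eta_t(x)=0)\to0$ for every vertex $x$ whenever infinitely many blocks initially have a majority of type~1. Lanchier and Neufer conjectured that this happens for all even $n$, and that the process clusters for all odd $n$. They settled the case $d=1$ with short random walk arguments, to which we have nothing to add; see also \cite{LT} for related models. In the plane, they proved that opinion~1 wins when $n=2$ \cite[Theorem~4]{LN}, which is the most demanding result of their paper and our main subject. For $n=3$, they computed the drift of the size of a regular cluster \cite[Theorem~5]{LN}. The only earlier proofs of these two results known to us are the original ones.

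\section{The majority rule in the plane}

Say that vertex $x$ \emph{fixates} if $\eta_t(x)=1$ for all sufficiently large $t$. Our main result is Theorem~4 of \cite{LN} in almost sure form. Its hypothesis covers both strict majorities and ties.

\begin{theor}\label{th:even} --
Let $d=2$ and $n=2$, and assume that infinitely many blocks contain at least two vertices of $\eta_0$. Then, with probability one, every vertex fixates. In particular, opinion~1 wins.
\end{theor}

The proof in \cite{LN} follows the rightmost 1s in a slice of three rows. The drift of the sum of their positions takes both signs, and a numerical first-step analysis of the chain of interface shapes is used to show that it is positive on average. Large deviation bounds for the sum and for the gaps between rows then feed a comparison with oriented percolation \cite{BD,D95}. This gives survival of opinion~1, and a further result on the absence of percolation of dry sites \cite{D92,L} is needed to eliminate opinion~0.

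We keep from \cite{LN} the slice process and the idea of treating the sum and the gaps separately. The drift computations \eqref{eq:sum} and \eqref{eq:gap} below are analogs of their Lemmas~8 and~10. Two observations replace the rest of the argument.
\begin{enumerate}
\item Each even gap between adjacent rows adds 2 to the drift of the sum, and odd gaps turn even at least as fast as even gaps turn odd. A gap is therefore worth at least 1 on average, while the two sides of the slice cost 1 each. With \emph{four} rows there are three gaps and the balance is positive, whatever the distribution of the interface.
\item There is no need to make a region of 1s grow in all directions at once. A long rectangle of 1s grows into a horizontal band, and a piece of this band grows into a vertical strip through any prescribed vertex. Since the length of the rectangle can be chosen after its height, no rate of convergence is required.
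\end{enumerate}
The first observation is made rigorous by adding a bounded correction to a Lyapunov function, a standard device (see, e.g., \cite{MPW}). The second starts from a large seed located somewhere in the lattice, as is customary in bootstrap percolation \cite{vE}. We do not address the linear speed of invasion that a block construction also provides, which is not part of the statement in \cite{LN}.

\medskip
Our second result, which is independent of the first, concerns $n=3$. Let $\eta$ be finite. The \emph{cell} of a vertex is the closed unit square centered at that vertex, and the \emph{contour} $\Gamma$ is the boundary of the union of the cells of $\eta$. It is made of edges of the dual lattice $\D^2=\Z^2+(1/2,1/2)$. Vertex $x$ is a \emph{corner} if it disagrees with both of $x\pm(e_1+e_2)$ or with both of $x\pm(e_1-e_2)$. Write $c_+$ and $c_-$ for the numbers of corners of type~1 and of type~0, and $\phi(\eta,x)$ for the change in $\card\eta$ caused by an update of the block centered at $x$.

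\begin{theor}\label{th:odd} --
Let $d=2$ and $n=3$. Let $\eta$ be a finite set of at least 11 vertices such that
\begin{enumerate}
\item[\upshape(R0)] $\Gamma$ is a Jordan curve,
\item[\upshape(R1)] for each $z\in\D^2$, the set $\Gamma\cap(z+[-1,1]^2)$ is empty or connected.
\end{enumerate}
Then $\sum_{x\in\Z^2}\phi(\eta,x)=9\,(c_--c_+)$.
\end{theor}

This is Theorem~5 of \cite{LN} without its additional assumption that corners are well separated. The original proof cuts the contour into pieces and classifies the $5\times5$ patterns around a corner. We show instead that the sum counts the vertices that are outvoted in their own block.

\section{Proof of Theorem \ref{th:even} ($d=2$ and $n=2$)}

We first show that a front of four rows goes to infinity, and then return to the majority rule model. In this section, intervals of space consist of integers.

For $X=(X_1,\ldots,X_4)\in\Z^4$, set $X_0=X_5=-\infty$ and
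$$ S(X) \ = \ \{(u,i)\in\Z^2 : 1\leq i\leq4,\ u\leq X_i\}. $$
For $1\leq i\leq4$ and $j=i\pm1$, let $b(u,i,j)$ denote the block $\{u,u+1\}\times\{i,j\}$. The \emph{front} is the Markov chain $X(t)$ on $\Z^4$ that responds to the clocks as follows and ignores all other rings.
$$
\begin{array}{l|l|c|l}
\text{condition} & \text{ringing block } h & \card(h\cap S(X)) & \text{move}\\ \hline
X_j<X_i & b(X_i,i,j) & 1 & X_i \text{ decreases by } 1\\
X_j=X_i & b(X_i,i,j) & 2 & X_i \text{ and } X_j \text{ increase by } 1\\
X_j>X_i & b(X_i,i,j) & 3 & X_i \text{ increases by } 1\\
X_j\geq X_i+2 & b(X_i+1,i,j) & 2 & X_i \text{ increases by } 2
\end{array}
$$
In the second line, the pairs $(i,j)$ and $(j,i)$ describe one and the same move. Each move is exactly the update \eqref{eq:rule} applied to $S(X)$. Moreover, if a block meets $S(X)$ in a single vertex, then this vertex is the right end of its row and lies in the left column of the block, so the block appears in the first line. Hence
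\begin{equation}\label{eq:ignored}
\text{an ignored update would not have removed any vertex from } S(X).
\end{equation}
Let $L$ be the generator of the front. Reading off the table,
\begin{equation}\label{eq:drift}
 LX_i \ = \ \sigma(X_{i-1}-X_i)+\sigma(X_{i+1}-X_i)
 \quad\text{where}\quad
 \sigma(k)=\begin{cases}-1 & \text{if } k<0,\\ 1 & \text{if } k=0,1,\\ 3 & \text{if } k\geq2.\end{cases}
\end{equation}
We pass from drifts to paths through the law of large numbers for martingales. If $f:\Z^4\to\R$ is Lipschitz, then
\begin{equation}\label{eq:lln}
 f(X(t)) \ = \ f(X(0))+\int_0^t Lf(X(s))\,ds+M_t
 \quad\text{with}\quad M_t^*:=\sup_{s\leq t}|M_s|=o(t) \ \text{ a.s.}
\end{equation}
Indeed, the jump sizes and the total jump rate are bounded, so $M$ is a martingale with $EM_t^2\leq Ct$. Doob's inequality gives $\sum_k E(M^*_{k^2}/k^2)^2<\infty$, so $M^*_{k^2}/k^2\to0$ a.s., and \eqref{eq:lln} follows because $M^*$ is nondecreasing. In the next two lemmas, the front starts from $(0,0,0,0)$.

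\begin{lemma}\label{lem:sum} --
Let $\Sigma=X_1+X_2+X_3+X_4$. Then $\liminf_{t\to\infty}\Sigma(t)/t\geq1$ almost surely.
\end{lemma}
\begin{proof}
Let $N$ be the number of odd values among the three gaps $X_{i+1}-X_i$, $i=1,2,3$. When \eqref{eq:drift} is summed over $i$, the two sides of the slice contribute $-1$ each. A gap $k$ contributes $\sigma(k)+\sigma(-k)$, which equals 0 if $|k|=1$ and 2 otherwise. Therefore
\begin{equation}\label{eq:sum}
 L\Sigma \ \geq \ 2\,(3-N)-2 \ = \ 4-2N.
\end{equation}
According to the table, the parity of $X_i$ changes exactly when one of the two blocks $b(X_i,i,i\pm1)$ rings. Thus at most four blocks can change the parity of a given gap. If the gap is odd, hence nonzero, these four blocks are distinct and each of them does change its parity. It follows that
$$ LN \ \leq \ 4\,(3-N)-4N \ = \ 12-8N. $$
Combining the two inequalities gives
$$ L(\Sigma-N/4) \ \geq \ 1. $$
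Since $0\leq N\leq3$, the lemma follows from \eqref{eq:lln} with $f=\Sigma-N/4$.
\end{proof}

\begin{lemma}\label{lem:front} --
Almost surely, $X_i(t)\to\infty$ for $i=1,2,3,4$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sum}, it suffices to show that the gaps are $o(t)$. Let $G=X_j-X_i$, where $i,j\in[1,4]$ and $|i-j|=1$. Because $-1\leq\sigma\leq3$, formula \eqref{eq:drift} shows that
\begin{equation}\label{eq:gap}
 LG \ = \ LX_j-LX_i \ \leq \ (-1+3)-(3-1) \ = \ 0 \qquad\text{whenever } G\geq2.
\end{equation}
Suppose that $G(t)\geq2$, and let $s\leq t$ be the last time at which $G$ entered $\{2,3,\ldots\}$. The jumps of $G$ have size at most two, so $G(s)\leq3$. By \eqref{eq:gap} and \eqref{eq:lln} with $f=G$,
$$ G(t) \ \leq \ 3+M_t-M_s \ \leq \ 3+2M_t^*. $$
The bound $G(t)\leq3+2M_t^*=o(t)$ therefore holds at all times. Exchanging $i$ and $j$ gives the corresponding lower bound.
\end{proof}

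In particular, each coordinate of the front is almost surely bounded from below, so
\begin{equation}\label{eq:p}
 p(m) \ := \ 2\,P(X_i(t)<-m \text{ for some } i\in[1,4] \text{ and } t\geq0) \ \to \ 0 \quad\text{as } m\to\infty.
\end{equation}
We now return to the majority rule model. A horizontal \emph{$m$-bar} is a translate of $[-m,m]\times[1,4]$, and its \emph{strip} is the same translate of $\Z\times[1,4]$. Vertical bars and their strips are defined by exchanging the coordinates.

\begin{lemma}\label{lem:bar} --
If $\eta_0$ contains a given $m$-bar then, with probability at least $1-p(m)$, every vertex of its strip fixates.
\end{lemma}
\begin{proof}
By symmetry, we may take the bar to be $[-m,m]\times[1,4]$. Start the front $X$ from $(m,m,m,m)$. Let $Y$ start from $(-m,-m,-m,-m)$ and follow the same clocks and the same rules with left and right exchanged, so that $-Y$ has the law of $X$. With probability at least $1-p(m)$,
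$$ Y_i(t) \ \leq \ 0 \ \leq \ X_i(t) \quad\text{for all } i\in[1,4] \text{ and } t\geq0. $$
We claim that, on this event, $\eta_t$ always contains the finite set
$$ R_t \ = \ \{(u,i): 1\leq i\leq4,\ Y_i(t)\leq u\leq X_i(t)\}. $$
Every block lies in one of the half-planes $u\geq0$ and $u\leq0$. A block in the first half-plane cannot move $Y$, and it has the same intersection with $R_t$ as with $S(X(t))$. The mirror statement holds in the second half-plane. So, by \eqref{eq:ignored}, at each ring the set $R_t$ either undergoes the update \eqref{eq:rule} or skips an update that would have removed nothing. Since \eqref{eq:rule} is monotone, the claim follows by induction over the rings of blocks meeting $R_t$, which are finite in number in bounded time. By Lemma~\ref{lem:front}, each vertex of the strip belongs to $R_t$ for all large $t$.
\end{proof}

\begin{lemma}\label{lem:seed} --
Under the assumption of Theorem~\ref{th:even}, the set $\eta_1$ almost surely contains arbitrarily large squares.
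\end{lemma}
\begin{proof}
Fix $k\geq1$. For each $x$ such that $\card(\eta_0\cap h_x)\geq2$, list the blocks contained in $Q_x=x+[0,k]^2$ in lexicographic order. The first is $h_x$, and each of the others shares two vertices with an earlier one. Consider the event that, up to time 1, these blocks ring once each in this order and no other block meeting $Q_x$ rings. This event implies $Q_x\subset\eta_1$, and its probability is positive and does not depend on $x$. Choosing infinitely many such $x$ far enough apart makes the events independent, so one of them occurs almost surely.
\end{proof}

To deduce the theorem, fix a vertex $x=(x_1,x_2)$ and integers $m,\ell\geq2$. By Lemma~\ref{lem:seed}, the set $\eta_1$ contains a rectangle $[a-\ell,a+\ell]\times[c-m,c+m]$; take the first one in some fixed enumeration. This rectangle is a union of fewer than $2m$ horizontal $\ell$-bars. By Lemma~\ref{lem:bar} and the Markov property at time 1, all the vertices of the band $\Z\times[c-m,c+m]$ fixate with probability at least $1-2m\,p(\ell)$. The band contains the vertical $m$-bar
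$$ B \ = \ [x_1,x_1+3]\times[c-m,c+m], $$
which is finite and determined by $\eta_1$. Hence the stopping time $\tau=\inf\{t\geq1:B\subset\eta_t\}$ is finite with probability at least $1-2m\,p(\ell)$. The strip of $B$ contains $x$, so the strong Markov property at time $\tau$ and a second application of Lemma~\ref{lem:bar} give
$$ P(x \text{ does not fixate}) \ \leq \ 2m\,p(\ell)+p(m). $$
Let $\ell\to\infty$ and then $m\to\infty$. By \eqref{eq:p}, vertex $x$ fixates almost surely, and therefore $P(\eta_t(x)=0)\to0$. As the lattice is countable, Theorem~\ref{th:even} is proved.

\section{Proof of Theorem \ref{th:odd} ($d=2$ and $n=3$)}

Let $B_x$ be the block centered at $x$ and let $\mu(x)$ be its majority opinion. Say that $x$ is \emph{outvoted} if $\mu(x)\neq\eta(x)$, that is, if $x$ disagrees with at least five of the eight vertices around it. Since every vertex belongs to nine blocks,
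\begin{equation}\label{eq:count}
 \sum_x\phi(\eta,x) \ = \ \sum_x\big(9\mu(x)-\card(\eta\cap B_x)\big) \ = \ 9\sum_x\big(\mu(x)-\eta(x)\big).
\end{equation}
It remains to identify the outvoted vertices. We work under the assumptions of Theorem~\ref{th:odd}, and intervals are now real intervals. The first lemma is a special case of \cite[Lemma~14]{LN}, and we include its proof, which follows theirs.

\begin{lemma}\label{lem:thin} --
No vertex $x$ disagrees with both of $x\pm e_1$ or with both of $x\pm e_2$.
\end{lemma}
\begin{proof}
By symmetry, suppose that $0$ disagrees with both of $\pm e_2$. The top and bottom sides of its cell then lie in $\Gamma$. By (R1), their right ends are joined by an arc of $\Gamma$ in $[1/2,5/2]\times[-1/2,3/2]$, and their left ends by an arc of $\Gamma$ in $[-5/2,-1/2]\times[-1/2,3/2]$. The two sides and the two arcs form a simple closed curve, which is all of $\Gamma$ by (R0). Thus $\eta$ is contained in $[-5/2,5/2]\times[-1/2,3/2]$, which has only ten vertices, a contradiction.
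\end{proof}

\begin{lemma}\label{lem:corner} --
A vertex is outvoted if and only if it is a corner.
\end{lemma}
\begin{proof}
Take the vertex to be $0$. The eight vertices around it form four pairs $\{v,-v\}$. If $0$ is outvoted, it disagrees with both members of some pair. This pair is diagonal by Lemma~\ref{lem:thin}, so $0$ is a corner.

Conversely, let $0$ be a corner. After a reflection, it disagrees with both of $\pm(e_1-e_2)$, so the points $z=(1/2,-1/2)$ and $-z$ lie on $\Gamma$. By (R1), an arc of $\Gamma$ joins them within the square $z+[-1,1]^2$. The only dual edges at $-z$ in this square are the top and left sides of the cell of $0$, so $0$ disagrees with $e_2$ or $-e_1$. Exchanging $z$ and $-z$, it also disagrees with $-e_2$ or $e_1$. By Lemma~\ref{lem:thin}, it then disagrees with both of $e_1,e_2$ or with both of $-e_1,-e_2$, say the former. It must disagree with $e_1+e_2$ as well, since otherwise four edges of $\Gamma$ would meet at $(1/2,1/2)$, contrary to (R0). This makes five disagreements, so $0$ is outvoted.
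\end{proof}

By Lemma~\ref{lem:corner}, the difference $\mu(x)-\eta(x)$ equals $1$ at corners of type~0, equals $-1$ at corners of type~1, and vanishes elsewhere. The right-hand side of \eqref{eq:count} is therefore $9\,(c_--c_+)$, which proves Theorem~\ref{th:odd}.

\end{document}
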